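\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\thesubsection}{\arabic{subsection}}

\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\om}{\omega}
\newcommand{\mek}{\preccurlyeq}
\newcommand{\mel}{\leq_{\rm lex}}
\newcommand{\msl}{<_{\rm lex}}
\newcommand{\Eo}{\mathrel{\mathsf E_0}}
\newcommand{\rR}{\mathrel{R}}
\newcommand{\rQ}{\mathrel{Q}}
\newcommand{\res}{{\restriction}}
\newcommand{\sq}{\subseteq}
\newcommand{\ang}[1]{\langle #1\rangle}

\begin{document}

\title{A short proof of the Borel linearization dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short classical proof of Kanovei's theorem that a Borel
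quasi-order on the reals either has a Borel linearization into a
lexicographic order $2^\alpha$, $\alpha<\om_1$, or contains a copy of
the order $\leq_0$. The proof rests on one $\sigma$-ideal and one lemma
about it. It needs no effective theory, forcing, transfinite
derivative, or graph colouring.
\end{abstract}

\subsection*{Notation}

A \emph{quasi-order} is a reflexive transitive relation $\mek$. We
write $x\approx y$ when $x\mek y$ and $y\mek x$. A set $U$ is
\emph{upward closed} if $x\in U$ and $x\mek y$ imply $y\in U$. The
Baire space is $\cN=\om^\om$, and $\mel$ is the lexicographic order on
$2^\alpha$.

\emph{Strings} are finite binary sequences, $2^n$ is the set of strings
of length $n$, and $0^n,1^n$ are the constant ones. Juxtaposition means
concatenation, and $[s]=\{sc:c\in2^\om\}$. For $a,b\in2^\om$ we write
$a\Eo b$ if $a$ and $b$ differ in only finitely many places.

\begin{definition}
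Let $\mek$ be a quasi-order on $\cN$, and let $\alpha<\om_1$. A map
$h:\cN\to2^\alpha$ is \emph{monotone} if $x\mek y$ implies
$h(x)\mel h(y)$. It is a \emph{linearization} if moreover
$h(x)=h(y)\Longleftrightarrow x\approx y$.\footnote{The implication
$\Longleftarrow$ holds for every monotone map.}
\end{definition}

\subsection*{Introduction}

By a theorem of Harrington, Marker, and Shelah \cite{hms}, a Borel
quasi-order with no perfect antichain has a Borel linearization.
Kanovei \cite{kan} found the exact obstruction for arbitrary Borel
quasi-orders.

\begin{definition}
For $a,b\in2^\om$, let $a\leq_0b$ mean that $a=b$, or that there is a
last place $k$ where $a$ and $b$ differ, and $a(k)<b(k)$.
\end{definition}

This is the least quasi-order containing all pairs
$\ang{1^n0c,\,0^n1c}$, where $n\in\om$ and $c\in2^\om$.\footnote{Read
strings of a fixed length as binary numerals, least significant digit
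first. Then $uc\leq_0vc$ iff $u\leq v$, and adding $1$ turns $1^n0w$
into $0^n1w$.}

\begin{theorem}[Kanovei \cite{kan}]\label{main}
For every Borel quasi-order $\mek$ on $\cN$, exactly one of the
following holds:
\begin{enumerate}
\item[\rm(I)] $\mek$ has a Borel linearization $h:\cN\to2^\alpha$ for
some $\alpha<\om_1$;
\item[\rm(II)] there is a continuous injection $F:2^\om\to\cN$ such
that $F(a)\mek F(b)$ whenever $a\leq_0b$, and $F(a),F(b)$ are
$\mek$-incomparable whenever $a\Eo b$ fails.
\end{enumerate}
\end{theorem}

When $\mek$ is an equivalence relation, this is the dichotomy of
Harrington, Kechris, and Louveau \cite{hkl}. We do not use that result,
so it is reproved here.

The proof in \cite{kan} uses the coding of $\Delta^1_1$ functions,
several forcings of Gandy type, a collapse extension, and Shoenfield
absoluteness. The closest earlier work is Miller's classical approach
\cite{mil1,mil2}. It first establishes, by a transfinite derivative, the
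$(\mathbb G_0,\mathbb H_0)$ dichotomy for a digraph together with a
quasi-order (see also \cite[\S4.2]{kw}). One side of that dichotomy is
a colouring of the digraph within the fibres of a monotone map, which
must then be converted into a linearization. The other side is a
homomorphism built from two kinds of steps, one for each relation.

The proof below dispenses with the colouring, its conversion, the
derivative, and the $\mathbb G_0$ steps. Two observations, which we have
not seen elsewhere, make this possible. First, call a set of finite
tuples \emph{small} if some Borel monotone map is non-constant on each
of them. Then (I) says just that $\not\mek$ is small, and two copies of
a non-small Borel set can be joined by $\mek$ at any prescribed
coordinates. Second, it suffices to use $\not\mek$ once, at the first
level of the construction. All later steps are of one kind.

The other ideas are borrowed. Concatenating monotone maps, and refining
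them by invariant separation, come from \cite{hms,hkl,kan}. The pairs
$\ang{s_n0c,t_n1c}$ of Section~\ref{split} are those of Miller's
$\mathbb H_0$, and Section~\ref{emb} follows his plan of proving a
pullback meagre and then thinning out. The replacement of a derivative
by a $\sigma$-ideal of sets of finite configurations is taken from
Bernshteyn's proof of the $\mathbb G_0$ dichotomy, as described and
adapted by Matos-Wiederhold \cite{mw}.

Apart from the basic closure properties of Borel and analytic sets and
the Baire category theorem, we use three textbook facts
\cite[14.7, 13.1, \S8]{kec}.
\begin{enumerate}
\item[(A)] (Lusin.) If $X,Y$ are disjoint analytic subsets of a Polish
space, then some Borel set includes $X$ and is disjoint from $Y$.
\item[(B)] A Borel subset of a Polish space is clopen in some finer
Polish topology with the same Borel sets.
\item[(C)] A non-meagre Borel subset of a Polish space is comeagre in
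some non-empty basic open set. If $R\sq2^\om\times2^\om$ is comeagre in
$[s]\times[t]$, then $\{b:a\rR b\}$ is comeagre in $[t]$ for comeagrely
many $a\in[s]$, and symmetrically (Kuratowski--Ulam).
\end{enumerate}

\subsection{Incompatibility}

Call a relation $R$ on $2^\om$ \emph{rich} if any strings $s,t$ have
extensions $u\supseteq s$ and $v\supseteq t$ of equal length such that
$uc\rR vc$ for all $c\in2^\om$. The order $\leq_0$ is rich: pad $s,t$ to
the same length, then append $0$ to the first and $1$ to the second.

\begin{lemma}\label{edge}
If $R$ is rich, $U$ is comeagre in some $[s]$, and $V$ is comeagre in
some $[t]$, then $a\rR b$ for some $a\in U$ and $b\in V$.
\end{lemma}

\begin{proof}
Take $u,v$ as in the definition. Comeagrely many $c$ satisfy both
$uc\in U$ and $vc\in V$.
\end{proof}

Assume that $h$ and $F$ witness (I) and (II), and let $g=h\circ F$. If
$g(a)=g(b)$ then $F(a)\approx F(b)$, so $a\Eo b$. Thus the fibres of $g$
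are countable.

We show by induction on $\xi<\alpha$ that the digit $g(a)(\xi)$ is
constant on a comeagre set. As $\xi$ is countable, the inductive
hypothesis makes $g(a)\res\xi$ constant on a comeagre Borel set $C$. If
$U=\{a\in C:g(a)(\xi)=1\}$ and $V=C\setminus U$ were both non-meagre,
Lemma~\ref{edge} would give $a\leq_0b$ with $g(b)\msl g(a)$, which is
impossible. This completes the induction. As $\alpha$ is countable, $g$
has a comeagre fibre, a contradiction.

\subsection{The dichotomy}

Fix a Borel quasi-order $\mek$ on $\cN$. Let $\cF$ be the family of all
Borel monotone maps $\cN\to2^\alpha$, for all $\alpha<\om_1$. An
\emph{$n$-configuration}, where $n\geq1$, is a map $p:2^n\to\cN$. The
$n$-configurations form a Polish space, a finite power of $\cN$.

\begin{definition}
A set $A$ of $n$-configurations is \emph{small} if there is $f\in\cF$
such that $f\circ p$ is non-constant for every $p\in A$. Otherwise $A$
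is \emph{large}.
\end{definition}

\begin{lemma}\label{ideal}
The small sets of $n$-configurations form a $\sigma$-ideal.
\end{lemma}

\begin{proof}
The empty set and subsets of small sets are small. Let $f_k$ witness
that $A_k$ is small, for $k\in\om$. The concatenation
$f(x)=f_0(x)f_1(x)f_2(x)\cdots$ is Borel and has countable length. It is
monotone, since two of its values are compared at the first block where
they differ. It witnesses that $\bigcup_kA_k$ is small.
\end{proof}

Let $S$ be the set of $1$-configurations $p$ with $p(0)\not\mek p(1)$.

\medskip
\textbf{\emph{Case 1}:} $S$ is small, with a witness $h\in\cF$. Then
$h(x)=h(y)$ implies $x\mek y$, and by symmetry $x\approx y$. This
is~(I).

\medskip
\textbf{\emph{Case 2}:} $S$ is large. The rest of the paper derives (II)
in this case.

\subsection{The doubling of large sets}

We need the usual invariant form of separation.

\begin{lemma}\label{sep}
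Let $Q$ be a Borel quasi-order on $\cN$. Let $X,Y\sq\cN$ be analytic
sets such that $x\rQ y$ fails for all $x\in X$, $y\in Y$. Then some
$Q$-upward closed Borel set $U$ includes $X$ and is disjoint from $Y$.
\end{lemma}

\begin{proof}
The analytic set $Z=\{z:\exists y\in Y\,(z\rQ y)\}$ includes $Y$ and is
disjoint from $X_0=X$. If $X_k$ is analytic and disjoint from $Z$, then
so is its $Q$-upward closure. By (A), this closure lies in a Borel set
$X_{k+1}$ disjoint from $Z$. Take $U=\bigcup_{k\geq1}X_k$.
\end{proof}

An $(n+1)$-configuration $r$ amounts to a pair of $n$-configurations,
its \emph{halves} $r^0,r^1$, where $r^i(s)=r(si)$. For a set $A$ of
$n$-configurations and $s,t\in2^n$, put
\[
A^{s,t}=\{r:\ r^0\in A,\ \ r^1\in A,\ \ r^0(s)\mek r^1(t)\}.
\]

\begin{lemma}[The key lemma]\label{double}
If $A$ is Borel and large, then so is $A^{s,t}$.
\end{lemma}

\begin{proof}
Clearly $A^{s,t}$ is Borel. Suppose that $f\in\cF$ witnesses that it is
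small. Define a Borel set $B$ and a Borel quasi-order $Q$ by
\[
B=\{p\in A:f\circ p\text{ is constant}\},\qquad
x\rQ y\iff x\mek y\ \wedge\ f(x)=f(y).
\]
No $p,q\in B$ satisfy $p(s)\rQ q(t)$. Otherwise the configuration $r$
with halves $p,q$ would belong to $A^{s,t}$, with $f\circ r$ constant.
So Lemma~\ref{sep}, applied to $\{p(s):p\in B\}$ and $\{q(t):q\in B\}$,
gives a $Q$-upward closed Borel set $U$ such that $p(s)\in U$ and
$p(t)\notin U$ for every $p\in B$.

Let $f'(x)$ be $f(x)$ followed by one more digit, which is $1$ exactly
when $x\in U$. If $x\mek y$ then either $f(x)\msl f(y)$ or $x\rQ y$, and
in both cases $f'(x)\mel f'(y)$. Hence $f'\in\cF$. Now $f'\circ p$ is
non-constant for $p\in B$ because of the new digit, and for
$p\in A\setminus B$ because $f\circ p$ is non-constant. Thus $A$ is
small, a contradiction.
\end{proof}

\subsection{The splitting construction}\label{split}

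\begin{proposition}\label{phi}
In Case 2 there is a continuous map $\varphi:2^\om\to\cN$ such that the
quasi-order
\[
a\rR b\iff\varphi(a)\mek\varphi(b)
\]
is rich, and $0c\rR1c$ fails for every $c\in2^\om$.
\end{proposition}

Fix $s_n,t_n\in2^n$, for $n\geq1$, so that for any strings $s,t$ there
is $n$ with $s\sq s_n$ and $t\sq t_n$.\footnote{List all pairs of
strings, assign to each a new sufficiently large $n$, and pad with
zeros. For the remaining $n$ the choice is arbitrary.} By (B), fix a
complete separable metric $d$ on $\cN^2$ whose topology refines the
usual one, has the same Borel sets, and makes $\mek$ clopen. For a set
$A$ of $n$-configurations and $s,t\in2^n$, write
$A(s,t)=\{\ang{p(s),p(t)}:p\in A\}$.

We shall find large Borel sets $A_n$ of $n$-configurations, $n\geq1$,
such that:
\begin{enumerate}
\item[(1)] $A_1\sq S$ and $A_{n+1}\sq A_n^{s_n,t_n}$;
\item[(2)] $A_n(s,t)$ has $d$-diameter at most $2^{-n}$ for all
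$s,t\in2^n$.
\end{enumerate}

\subsubsection*{\textit{How the sets give the map}}

Large sets are non-empty, so pick $p_m\in A_m$ and put
$\varphi_m(a)=p_m(a\res m)$. Suppose that $n\geq1$ and $a(k)=b(k)$ for
all $k\geq n$. For $m\geq n$, passing to the half with index $a(m)=b(m)$
shows by (1) that
\[
A_{m+1}\bigl(a\res(m+1),\,b\res(m+1)\bigr)\sq A_m(a\res m,\,b\res m).
\]
So by (2) the pairs $\ang{\varphi_m(a),\varphi_m(b)}$ form a $d$-Cauchy
sequence, whose limit lies in the $d$-closure of $A_n(a\res n,b\res n)$.

For $a=b$ these pairs are locally constant functions of $a$, and they
$d$-converge uniformly. As $d$ refines the usual topology,
$\varphi(a)=\lim_m\varphi_m(a)$ exists and is continuous. For the same
reason, the $d$-limit in the previous paragraph is
$\ang{\varphi(a),\varphi(b)}$.

By (1), $A_1(0,1)$ is included in $\not\mek$, and $A_{n+1}(s_n0,t_n1)$
is included in $\mek$. Both relations are $d$-closed. Hence, for all
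$c\in2^\om$ and $n\geq1$,
\[
\varphi(0c)\not\mek\varphi(1c)\qquad\text{and}\qquad
\varphi(s_n0c)\mek\varphi(t_n1c).
\]
The second formula shows that $R$ is rich, by the choice of $s_n,t_n$.

\subsubsection*{\textit{The choice of the sets}}

Let $A=S$ if $n=1$, and $A=A_{n-1}^{s_{n-1},t_{n-1}}$ if $n>1$. This set
is Borel and large, by the case assumption or by Lemma~\ref{double}.
Partition $\cN^2$ into countably many Borel pieces of $d$-diameter at
most $2^{-n}$. Classify the configurations $p\in A$ by recording, for
each $s,t\in2^n$, the piece that contains $\ang{p(s),p(t)}$. This gives
countably many Borel classes. By Lemma~\ref{ideal} one of them is large,
and we take it as $A_n$.

\hfill$\square$ (Proposition~\ref{phi})

\subsection{The embedding}\label{emb}

Let $\varphi$ and $R$ be as in Proposition~\ref{phi}. Note that $R$ is
Borel.

\begin{lemma}\label{meagre}
$R$ is meagre.
\end{lemma}

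\begin{proof}
An $R$-upward closed Borel set is meagre or comeagre, by
Lemma~\ref{edge} applied to the set and its complement. Therefore each
of the sections $R_a=\{z:a\rR z\}$ and $R^b=\{z:z\rR b\}$ is meagre or
comeagre.

Suppose that $R$ is comeagre in some $[s]\times[t]$. By (C) and the
previous paragraph, $R^b$ is comeagre in $2^\om$ for comeagrely many
$b\in[t]$, and $R_a$ is comeagre in $2^\om$ for comeagrely many
$a\in[s]$. By Lemma~\ref{edge} we can choose such $b$ and $a$ with
$b\rR a$. Take $c$ with $0c\in R^b$ and $1c\in R_a$. Then
$0c\rR b\rR a\rR1c$, contrary to Proposition~\ref{phi}.
\end{proof}

The closed set $K=\{\ang{a,b}:\varphi(a)=\varphi(b)\}$ is included in
$R$, so it is nowhere dense. Fix symmetric dense open sets
$D_0\supseteq D_1\supseteq\cdots$ in $2^\om\times2^\om$ with
$K\cap D_0=\varnothing$ and $R\cap\bigcap_nD_n=\varnothing$.

By recursion on $n$ we choose non-empty strings $w_n^0,w_n^1$ of equal
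length. Writing $\pi(s)=w_0^{s(0)}\cdots w_{n-1}^{s(n-1)}$ for
$s\in2^n$, we require:
\begin{enumerate}
\item[(3)] $[\pi(s)w_n^0]\times[\pi(t)w_n^1]\sq D_n$ for all
$s,t\in2^n$;
\item[(4)] $\pi(1^n)w_n^0c\ \rR\ \pi(0^n)w_n^1c$ for all $c\in2^\om$.
\end{enumerate}
To do this, start with any non-empty strings $u,v$. Since $D_n$ is dense
and open, we can extend them, once for each pair $s,t\in2^n$, so that
$[\pi(s)u]\times[\pi(t)v]\sq D_n$ for all these pairs. Now apply the
richness of $R$ to $\pi(1^n)u$ and $\pi(0^n)v$, and write the resulting
extensions as $\pi(1^n)w_n^0$ and $\pi(0^n)w_n^1$. Then (3) and (4)
hold, and $w_n^0,w_n^1$ have equal length because $\pi(1^n),\pi(0^n)$
do.

For $a\in2^\om$ put $\pi(a)=w_0^{a(0)}w_1^{a(1)}\cdots$. We check that
the continuous map $F=\varphi\circ\pi$ satisfies (II).

If $a(n)\neq b(n)$, then $\ang{\pi(a),\pi(b)}\in D_n$ by (3) and
symmetry. This pair is then outside $K$, so $F$ is injective. If
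$a(n)\neq b(n)$ for infinitely many $n$, then the pair and its reverse
belong to $\bigcap_nD_n$, so $F(a)$ and $F(b)$ are incomparable.
Finally, (4) gives $F(1^n0c)\mek F(0^n1c)$ for all $n$ and $c$. By
transitivity, $a\leq_0b$ implies $F(a)\mek F(b)$.

\hfill$\square$ (Theorem~\ref{main})

\let\section=\subsection
\end{document}
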